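# EQUATIONS IN INVOLUTIONS OVER ARBITRARY GROUPS

Claude

*Autonomous unpublished manuscript*

MSC: 20F70, 20F05, 20F06, 20E06

**Abstract.** Let $G$ be any group. We prove that $m$ equations over $G$ can be solved by involutions in a larger group whenever the matrix of exponent sums modulo 2 has two nonsingular $m\times m$ submatrices with no common column. It follows that certain systems with twice as many equations as unknowns are solvable over all groups. For example, $G$ embeds in $\langle G,t\mid u^2=v^2=1\rangle$ for any two words $u$ and $v$ with odd exponent sums in $t$. We also obtain new cases of the Freiheitssatz for one-relator products with a square relator and for one-relator products of three groups.

## 0. Introduction

Take groups $G$ and $T$ and elements $w_1,\dots,w_m\in G*T$. The first thing one wants to know about the group
$$
\widehat G=\langle G,T\mid w_1=\dots=w_m=1\rangle:=(G*T)/\langle\!\langle w_1,\dots,w_m\rangle\!\rangle
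$$
is whether the natural mapping $G\to\widehat G$ is injective. If it is, the system of equations $w_j=1$ is called *solvable over $G$*.

Suppose first that $T$ is free. A system is *nonsingular* if the rows of its matrix of exponent sums are linearly independent. Such systems are solvable over finite groups [GR62] and over locally indicable groups [How81]. One equation with exponent sum one is solvable over any torsion-free group [Kl93]. In [Kl09], this was extended to generalised unimodular words in $G*T$, where both $G$ and $T$ are torsion-free.

The conjectures of Kervaire, Laudenbach and Howie have recently been proved: every nonsingular system is solvable over every group [OAI26a], [OAI26b]. What remains is the singular case. Some singular systems reduce to nonsingular ones by the covering argument of [NT22] (see also [KT17]). This works when the presentation complex obtained by erasing the coefficients has a covering with trivial second homology.

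We allow torsion in both $G$ and $T$. Two classical problems are of this kind.

**(I)** Let $w\in A*B$ not be conjugate into a factor, and let $k\ge2$. Do $A$ and $B$ embed in $(A*B)/\langle\!\langle w^k\rangle\!\rangle$? The answer is yes for $k\ge4$ [How89], [How90], and for $k=3$ if no letter of $w$ has order two (see [DuH93]). For $k=2$, it is known for special factors, such as subgroups of $\mathrm{PSL}_2(\mathbb C)$ [FHR88], locally indicable groups [B84] and left-orderable groups [CL25] (see also [GMW26]).

**(II)** Which factors embed in $(A*B*C)/\langle\!\langle w\rangle\!\rangle$? In his proof of the Scott–Wiegold conjecture, Howie [How02] showed that all three do if they are cyclic of distinct prime orders and $w$ projects nontrivially to each.

Our main result concerns the group $T=\langle s_1\rangle_2*\dots*\langle s_n\rangle_2$. The *parity matrix* of words $w_1,\dots,w_m\in G*T$ is the $m\times n$ matrix over $\mathbb Z_2$ whose $(j,k)$ entry counts the occurrences of $s_k$ in $w_j$.

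**Theorem 1.** *Let $G$ be any group. Suppose that the parity matrix of the words $w_1,\dots,w_m$ has two nonsingular $m\times m$ submatrices with no common column. Then $G$ embeds naturally in*
$$
\widehat G=\langle G,s_1,\dots,s_n\mid s_1^2=\dots=s_n^2=1,\ w_1=\dots=w_m=1\rangle .
$$

The elements $s_k$ have order exactly two in $\widehat G$. Indeed, $\widehat G$ maps onto the quotient of $\mathbb Z_2^n$ by the row space, and every nonzero vector of the row space has at least two nonzero coordinates.

Thus, a single equation can be solved by involutions as soon as two unknowns occur in it an odd number of times. One such unknown is not enough: the equation $s_1g=1$ forces $g^2=1$.

The covering argument does not give this theorem. In the simplest case, erasing the coefficients leaves $\langle s_1,s_2\mid s_1^2,\,s_2^2,\,s_1s_2\rangle$, and every covering of this complex has nontrivial second homology. Moreover, the assertion becomes false if coefficients are allowed in the relators $s_k^2$, as the system $s_1^2=g$, $s_2^2=1$, $s_1s_2=1$ shows.

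For ordinary unknowns, Theorem 1 says that a square relator counts as half an equation. Call a list of words in $G*F(x_1,\dots,x_n)$ *2-nonsingular* if their vectors of exponent sums are linearly independent modulo 2.

**Theorem 2.** *Let $G$ be any group. Suppose that both lists*
$$
w_1,\dots,w_k,\,u_1,\dots,u_p\qquad\text{and}\qquad w_1,\dots,w_k,\,v_1,\dots,v_q
$$
*of words in $G*F(x_1,\dots,x_n)$ are 2-nonsingular. Then $G$ embeds naturally in*
$$
\langle G,x_1,\dots,x_n\mid w_1=\dots=w_k=1,\ u_1^2=\dots=u_p^2=1,\ v_1^2=\dots=v_q^2=1\rangle .
$$

For $p=q=0$, this is the 2-nonsingular case of Howie's conjecture, which includes the Kervaire conjecture. For $k=0$ and $p=q=n$, the system has $2n$ equations in $n$ unknowns. The case $n=1$ reads as follows.

**Corollary 1.** *If $u,v\in G*\langle t\rangle_\infty$ have odd exponent sums in $t$, then $G$ embeds naturally in $\langle G,t\mid u^2=v^2=1\rangle$.*

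Neither oddness nor the number of squares can be relaxed (see Section 5).

Let us return to problems (I) and (II). We say that an element of a free product is *odd in the factor $B$* if its projection to $B$ lies outside some subgroup of index two in $B$.

**Corollary 2.** *Let $A$, $B$ and $C$ be any groups.*

1. *If $w\in A*B$ is odd in $B$, then $A$ embeds naturally in $(A*B)/\langle\!\langle w^2\rangle\!\rangle$.*
2. *If $w\in A*B*C$ is odd in $B$ and in $C$, then $A$ embeds naturally in $(A*B*C)/\langle\!\langle w\rangle\!\rangle$.*

*In particular, in both cases all the factors embed if $w$ is odd in each of them.*

**Proof.** In case 2, map $B$ onto $\langle s_1\rangle_2$ and $C$ onto $\langle s_2\rangle_2$ so that the image $\widetilde w$ of $w$ has parity matrix $(1\ 1)$. By Theorem 1, $A$ embeds in $(A*\langle s_1\rangle_2*\langle s_2\rangle_2)/\langle\!\langle\widetilde w\rangle\!\rangle$, which is a quotient of the given group. In case 1, apply case 2 to $C=\langle s\rangle_2$ and the word $ws$. The relation $ws=1$ implies $w^2=1$. ∎

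These results do not settle (I) or (II) in general. Nor do they settle Levin's conjecture that every nonconstant equation over a torsion-free group is solvable.

The plan of the proof is to attach a unitary operator to a planar diagram and to bound its spectral phase by regluing the cells with matrices found by a topological argument. We credit this plan to the proofs of the Kervaire and Howie conjectures [OAI26a], [OAI26b], and claim no novelty for it or for Section 2. No result of these preprints is used below.

The new ingredient is a real structure. We double the diagram by its mirror image and reglue by *symmetric* unitary matrices. These matrices form Lagrangian Grassmannians. One half of the unknowns then accounts for the Stiefel–Whitney classes of odd degree, and the other half for those of even degree (Section 3).

**Notation.** The symbols $\langle s\rangle_2$ and $\langle t\rangle_\infty$ denote cyclic groups of order two and of infinite order. We write $x^y=y^{-1}xy$, and $\langle\!\langle X\rangle\!\rangle$ for the normal closure of $X$. The field with two elements is $\mathbb Z_2$, and all cohomology has coefficients in it. The $i$th Stiefel–Whitney class of a real vector bundle $\xi$ is $\mathrm{sw}_i(\xi)$, and $\mathrm{sw}(\xi)$ is the total class. A bar denotes complex conjugation. The function $\arg$ takes values in $[0,2\pi)$.

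## 1. Howie diagrams

We use the diagrams of [How83] with the conventions of [Kl09, Section 1], except that our edges are not oriented. After a cyclic permutation, each relator of Theorem 1 has the form
$$
w_j=s_{j,1}g_{j,1}\,s_{j,2}g_{j,2}\cdots s_{j,l_j}g_{j,l_j},\qquad s_{j,i}\in\{s_1,\dots,s_n\},\quad g_{j,i}\in G,\quad l_j\ge1.
$$
The words need not be reduced. Let $n_{jk}$ be the number of occurrences of $s_k$ in $w_j$.

A *map* is a finite connected graph with at least one edge, drawn on the oriented sphere. Every edge has two sides, called *pre-edges*. A pre-edge $a$ belongs to the face on its side and is directed anticlockwise around this face. We write $\iota(a)$ for the other side of the same edge and $\sigma(a)$ for the next pre-edge of the same face. Between $a$ and $\sigma(a)$ there is a *corner*.

A *diagram* is a map whose edges are labelled by the letters $s_k$ and whose corners are labelled by elements of $G$. We require that each face, read anticlockwise from a chosen point, spells some $w_j$ or $w_j^{-1}$, where $s_k^{-1}$ is identified with $s_k$. Such a face has *type $j$*, and is *positive* or *negative*, respectively. The *label of a vertex* is the product of the labels of its corners taken clockwise. It is defined up to conjugacy.

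**Lemma 1.** *If $G\to\widehat G$ is not injective, then there is a diagram in which exactly one vertex has a label different from $1$.*

**Proof.** Regard the $s_k$ as free letters and the words $s_k^2$ as additional relators. Howie's lemma ([How83]; see [Kl09, Lemma 1]) gives a labelled map on the sphere with exactly one vertex label different from $1$. After forgetting the orientations of the edges, each face is either of the required kind or a digon with both edges labelled $s_k$ and both corners labelled $1$.

Such a digon is not the only face, because some corner has a nontrivial label. Hence one of its edges separates it from another face. Erase this edge and multiply the labels of the corners that merge. The graph remains connected, the digon disappears, and the labels of all vertices and of all other faces are preserved. Repeating this removes all these digons. ∎

## 2. The phase of a unitary matrix

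Let $\mathcal N$ be the von Neumann algebra of $G$. It has a trace $\tau$ with $\tau(1)=1$ and $\tau(g)=0$ for $g\in G\setminus\{1\}$. For an $N\times N$ matrix $X$ over $\mathcal N$, put $\operatorname{Tr}X=\sum_i\tau(X_{ii})$.

A unitary $N\times N$ matrix $U$ over $\mathcal N$ has a *spectral measure* $\mu_U$ on the unit circle. Its total mass is $N$, and $\int f\,d\mu_U=\operatorname{Tr}f(U)$ for bounded Borel functions $f$. If $U$ has complex entries, then $\mu_U$ counts its eigenvalues. The *phase* of $U$ is
$$
\ell(U)=\frac1{2\pi}\int\arg z\,d\mu_U(z).
$$
The phase is invariant under unitary conjugation and additive on direct sums. Furthermore,
$$
\ell(U)+\ell(U^{-1})=N-\mu_U(\{1\}),\qquad \lim_{\delta\downarrow0}\ell(e^{i\delta}U)=\ell(U).\tag{1}
$$
The first formula is immediate from the definition. The second follows by dominated convergence. If $g\in G\setminus\{1\}$, then $\mu_g(\{1\})<1$, since $\tau(g)=0$. Therefore,
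$$
\ell(g)+\ell(g^{-1})>0.\tag{2}
$$

**Lemma 2.** *For unitary $N\times N$ matrices $U$ and $V$ over $\mathcal N$, we have $\ell(UV)\le\ell(U)+\ell(V)$.*

**Proof.** Put $H=\arg V$. Then $H\ge0$, $V=e^{iH}$ and $\operatorname{Tr}H=2\pi\ell(V)$. For $0<\rho<1$ and a unitary matrix $X$, set
$$
f_\rho(X)=\operatorname{Im}\operatorname{Tr}\log(1-\rho X)=-\operatorname{Im}\sum_{k\ge1}\frac{\rho^k}{k}\operatorname{Tr}X^k.
$$
Let $U_t=Ue^{itH}$. By cyclicity of the trace, $\frac{d}{dt}\operatorname{Tr}U_t^k=ik\operatorname{Tr}(U_t^kH)$. Hence
$$
\frac{d}{dt}f_\rho(U_t)=-\operatorname{Tr}\bigl((\operatorname{Re}Z_t)H\bigr),\qquad\text{where } Z_t=\rho U_t(1-\rho U_t)^{-1}.
$$
Since $\operatorname{Re}\frac z{1-z}\ge-\frac12$ for $|z|<1$, we have $\operatorname{Re}Z_t\ge-\frac12$. So the derivative is at most $\frac12\operatorname{Tr}H$, and
$$
f_\rho(UV)\le f_\rho(U)+\pi\ell(V).
$$

As $\rho\to1$, the uniformly bounded functions $\operatorname{Im}\log(1-\rho z)$ tend to $(\arg z-\pi)/2$ at every point $z\ne1$ of the circle. Thus $f_\rho(X)\to\pi\ell(X)-\pi N/2$ whenever $\mu_X(\{1\})=0$. This proves the lemma if neither $\mu_U$ nor $\mu_{UV}$ has an atom at $1$.

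In general, the matrices $e^{i\delta}U$ and $e^{i\delta}UV$ satisfy this condition for all but countably many $\delta$. Let $\delta\downarrow0$ through such values and apply (1). ∎

**Lemma 3.** *Suppose that the only nonzero entries of an $r\times r$ matrix $C$ are unitary elements $C_{i,i+1}=h_i\in\mathcal N$, with subscripts modulo $r$. Then*
$$
\ell(C)=\frac{r-1}2+\ell(h_1h_2\cdots h_r).
$$

**Proof.** Let $\zeta=e^{2\pi i/r}$. A diagonal matrix of powers of $\zeta$ conjugates $C$ to $\zeta C$. The matrix $C^r$ is diagonal, and its diagonal entries are conjugate to $h=h_1\cdots h_r$. Integrating the identity
$$
\sum_{k=0}^{r-1}\arg(\zeta^kz)=\arg(z^r)+\pi(r-1)
$$
with respect to $\mu_C$ gives $r\ell(C)=r\ell(h)+r(r-1)/2$. ∎

## 3. Symmetric unitary matrices

Let $\Lambda(d)$ be the space of symmetric unitary complex $d\times d$ matrices; $\Lambda(0)$ is a point. For $W\in\Lambda(d)$, the mapping $x\mapsto W\overline x$ is an antilinear involution of $\mathbb C^d$. Its fixed space
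$$
\lambda(W)=\{x\in\mathbb C^d\ ;\ W\overline x=x\}
$$
has real dimension $d$. This identifies $\Lambda(d)$ with the Lagrangian Grassmannian $U(d)/O(d)$, and the spaces $\lambda(W)$ form its tautological real vector bundle $\lambda$.

We need two classical facts.

**Lemma 4** ([Bo53]; see also [MT91, Chapter III, §6]). *The ring $H^*(\Lambda(d))$ is the exterior algebra over $\mathbb Z_2$ on the classes $\mathrm{sw}_1(\lambda),\dots,\mathrm{sw}_d(\lambda)$.*

**Lemma 5** (the Thom–Porteous formula modulo 2 [Po71]; cf. [Fu98, §14.4]). *Let $\xi$ be a real vector bundle of rank $r$ over a manifold, and let $1\le k\le r$ and $c\ge0$. Suppose that there is a continuous fibrewise linear mapping $\xi\to\mathbb R^{r+c}$ whose kernel has dimension less than $k$ at every point. Then*
$$
\det\bigl(z_{k+c+j-i}\bigr)_{1\le i,j\le k}=0,
$$
*where $z_i$ is the component of degree $i$ of $\mathrm{sw}(\xi)^{-1}$.*

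Now fix nonnegative integers $d_1,\dots,d_m$. Put
$$
d=d_1+\dots+d_m,\qquad M=\Lambda(d_1)\times\dots\times\Lambda(d_m),
$$
and let $\lambda_j$ be the tautological bundle of the $j$th factor, pulled back to $M$. For $k=1,\dots,n$, consider the bundle
$$
\xi_k=\bigoplus_{j=1}^m\lambda_j^{\oplus n_{jk}}\qquad\text{of rank}\qquad r_k=\sum_{j=1}^m n_{jk}d_j.
$$

**Proposition 1.** *Suppose that the matrix $(n_{jk})$, reduced modulo 2, has two nonsingular $m\times m$ submatrices with no common column. Then, for any continuous fibrewise linear mappings $\varphi_k\colon\xi_k\to\mathbb R^{r_k}$, there is a point of $M$ at which*
$$
\sum_{k=1}^n\dim\ker\varphi_k\ge d.
$$

**Proof.** By Lemma 4 and the Künneth formula, $H^*(M)$ is the exterior algebra on the $d$ classes
$$
y_{ij}=\mathrm{sw}_i(\lambda_j),\qquad 1\le j\le m,\quad 1\le i\le d_j.
$$
Let $I$ be the ideal generated by these classes. Then $I^{d+1}=0$, and every element of $I$ has square zero. In particular, $\mathrm{sw}(\xi_k)^{-1}=\mathrm{sw}(\xi_k)$.

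*Step 1: the determinants.* The determinant of a symmetric matrix with entries in $I$ equals the product of its diagonal entries. Indeed, a permutation and its inverse contribute equal terms, which cancel if the two permutations differ. A nontrivial involution contributes a term divisible by a square.

Reversing the order of the rows in Lemma 5 produces the symmetric matrix $(z_{c+i+j-1})$. Apply this with $c=0$ to $\varphi_k$, and with $c=1$ to $\varphi_k$ followed by the inclusion $\mathbb R^{r_k}\subset\mathbb R^{r_k+1}$. We conclude that, for $1\le h\le r_k$, both classes
$$
\mathrm{sw}_1(\xi_k)\,\mathrm{sw}_3(\xi_k)\cdots\mathrm{sw}_{2h-1}(\xi_k)
\qquad\text{and}\qquad
\mathrm{sw}_2(\xi_k)\,\mathrm{sw}_4(\xi_k)\cdots\mathrm{sw}_{2h}(\xi_k)\tag{3}
$$
vanish on the open set where $\dim\ker\varphi_k<h$. For $h=0$, this set is empty and we interpret both classes as $1$.

*Step 2: the choice of columns.* Renumber the rows so that $d_1\ge\dots\ge d_m$. The columns of a nonsingular matrix can be ordered so that all leading principal minors are nonzero. To see this, expand the determinant along the last row, put last a column whose complementary minor is nonzero, and use induction.

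Let $a_1,\dots,a_m$ and $b_1,\dots,b_m$ be the numbers of the columns of our two submatrices, ordered in this way. These $2m$ numbers are distinct. Column $a_j$ has an odd entry in one of the first $j$ rows, so $r_{a_j}\ge d_j$. Likewise, $r_{b_j}\ge d_j$.

It suffices to find a point of $M$ at which
$$
\dim\ker\varphi_{a_j}\ge\lceil d_j/2\rceil\quad\text{and}\quad\dim\ker\varphi_{b_j}\ge\lfloor d_j/2\rfloor\qquad\text{for all }j.
$$
Suppose that there is no such point. Then $M$ is covered by the $2m$ open sets on which one of these inequalities fails. Use the first class in (3) for the columns $a_j$ and the second for the columns $b_j$. If classes vanish on the respective members of an open covering, then their product is zero. Hence
$$
\Pi:=\prod_{j=1}^m\Bigl(\ \prod_{\substack{i\le d_j\\ i\text{ odd}}}\mathrm{sw}_i(\xi_{a_j})\ \prod_{\substack{i\le d_j\\ i\text{ even}}}\mathrm{sw}_i(\xi_{b_j})\Bigr)=0.
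$$

*Step 3: the computation of $\Pi$.* Let $m_i$ be the number of subscripts $j$ with $d_j\ge i$. The Whitney formula gives
$$
\mathrm{sw}_i(\xi_k)\equiv\sum_{l=1}^{m_i}n_{lk}\,y_{il}\pmod{I^2}.
$$
The product $\Pi$ has exactly $d$ factors, all in $I$, and $I^{d+1}=0$. So we may replace each factor by this linear part.

For a fixed odd $i$, the factors of degree $i$ then multiply to
$$
\prod_{j=1}^{m_i}\ \sum_{l=1}^{m_i}n_{la_j}\,y_{il}
=\det\bigl(n_{la_j}\bigr)_{1\le l,j\le m_i}\cdot y_{i1}\cdots y_{im_i}
=y_{i1}\cdots y_{im_i}.
$$
For even $i$, the same holds with $b_j$ in place of $a_j$. Thus $\Pi$ is the product of all the generators $y_{ij}$, which is nonzero. This contradiction proves the proposition. ∎

## 4. Proof of Theorem 1

Suppose that $G\to\widehat G$ is not injective. Take a diagram $D$ given by Lemma 1. Let $v_0$ be its exceptional vertex, with label $g\ne1$. Suppose that $D$ has $\nu$ vertices, $e$ edges and $d$ faces, of which $d_j$ have type $j$. Euler's formula reads
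$$
\nu-2=e-d.\tag{4}
$$
We shall compute the phase of a certain unitary matrix from the vertices of $D$, and then estimate it from the faces.

**The double.** Let $D'$ be the mirror image of $D$, with the label of each corner inverted. Mirror images, in either direction, are denoted by primes. Reflection preserves the type of a face, changes its sign, and inverts the label of each vertex. The pre-edge $a'$ starts at the mirror image of the vertex at which $a$ ends.

Let $E$ be the set of the $4e$ pre-edges of $D\sqcup D'$. It splits into the set $E^+$ of pre-edges of positive faces and its mirror image $E^-$. The double has exactly $d_j$ positive faces of type $j$. We identify $E^-$ with $E^+$ by reflection, so that
$$
\mathbb C^E=\mathbb C^{E^+}\oplus\mathbb C^{E^+},\qquad
\mathbb C^{E^+}=\bigoplus_{j=1}^m\mathbb C^{d_j}\otimes\mathbb C^{l_j}.
$$
Here $\mathbb C^{d_j}$ records the face, and $\mathbb C^{l_j}$ records the position of the letter in $w_j$.

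Let $S$ be the $E\times E$ matrix whose only nonzero entries are
$$
S_{a,\sigma(a)}=\text{the label of the corner between $a$ and $\sigma(a)$}.
$$
Reflection reverses the order of the pre-edges in a face and inverts the corner labels. Therefore,
$$
S=\begin{pmatrix}C&0\\0&C^{-1}\end{pmatrix},\qquad C=\bigoplus_j 1_{d_j}\otimes C_j,
$$
where the nonzero entries of $C_j$ are $(C_j)_{i,i+1}=g_{j,i}$.

**The twist.** Fix $\varepsilon\in(0,2\pi)$ and put $\delta=(\nu-1)\varepsilon$. Choose real numbers $\theta(a)$ for the pre-edges of $D$ so that $\theta(\iota(a))=-\theta(a)$ and
$$
\Theta(v):=\sum_{a\text{ starts at }v}\theta(a)=
\begin{cases}-\varepsilon&\text{if }v\ne v_0,\\ \ \ \delta&\text{if }v=v_0.\end{cases}
$$
This is possible because $D$ is connected: send a flow of size $\varepsilon$ from $v_0$ to each other vertex along a path.

Extend $\theta$ to $D'$ by the rule $\theta(a')=-\theta(a)$. Then
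$$
\Theta(v')=-\sum_{a\text{ ends at }v}\theta(a)=\Theta(v).
$$
Let $J$ be the complex $E\times E$ matrix whose only nonzero entries are $J_{a,\iota(a)}=e^{i\theta(a)}$. It is a unitary involution with zero diagonal, and
$$
J_{a',b'}=\overline{J_{a,b}}.\tag{5}
$$

**The phase of $SJ$.** The only nonzero entry of $SJ$ in row $a$ lies in column $\iota(\sigma(a))$. The permutation $a\mapsto\iota(\sigma(a))$ runs clockwise through the pre-edges ending at a given vertex $v$. The product of the entries along this cycle is the label of $v$ multiplied by $e^{i\Theta(v)}$.

The degrees of the vertices of $D$ add up to $2e$. Applying Lemma 3 to the vertices of both $D$ and $D'$, we obtain
$$
\ell(SJ)=(2e-\nu)+2(\nu-1)\Bigl(1-\frac{\varepsilon}{2\pi}\Bigr)+\ell(e^{i\delta}g)+\ell(e^{i\delta}g^{-1}).
$$
By (1) and (4),
$$
\lim_{\varepsilon\downarrow0}\ell(SJ)=3e-d+\ell(g)+\ell(g^{-1}).\tag{6}
$$

**Regluing.** For a point $(W_1,\dots,W_m)\in M=\Lambda(d_1)\times\dots\times\Lambda(d_m)$, put
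$$
W=\bigoplus_jW_j\otimes1_{l_j},\qquad J_W=\begin{pmatrix}0&W\\W^{-1}&0\end{pmatrix}.
$$
Then $J_W$ is a unitary involution. Since $W$ commutes with $C$,
$$
SJ_W=\begin{pmatrix}0&CW\\(CW)^{-1}&0\end{pmatrix}.
$$
This matrix is unitarily conjugate to $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ with blocks of size $2e$. Hence
$$
\ell(SJ_W)=e.\tag{7}
$$

**Lemma 6.** *For some point of $M$, the fixed space of the complex matrix $J_WJ$ has dimension at least $2d$.*

**Proof.** Consider the real subspace
$$
R=\{(x,\overline x)\ ;\ x\in\mathbb C^{E^+}\}\subset\mathbb C^E.
$$
Clearly, $\mathbb C^E=R\oplus iR$. The matrix $J$ preserves $R$ by (5). So does $J_W$, because $W$ is symmetric and unitary:
$$
J_W(x,\overline x)=(W\overline x,\ W^{-1}x),\qquad W^{-1}x=\overline{W\overline x}.
$$

Write $R=R_1\oplus\dots\oplus R_n$, where $R_k$ consists of the vectors supported on the pre-edges labelled $s_k$. The real dimension of $R_k$ is $2r_k$, where $r_k=\sum_jn_{jk}d_j$. Both $J$ and $J_W$ act on each $R_k$ as orthogonal involutions.

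The trace of $J$ on $R_k$ is zero, since $J$ has zero diagonal. Its eigenspaces $A_k^+$ and $A_k^-$ in $R_k$, with eigenvalues $1$ and $-1$, thus have dimension $r_k$. They do not depend on $W$.

The fixed space of $J_W$ in $R_k$ is given by the equation $W\overline x=x$. So it is
$$
\xi_k(W)=\bigoplus_j\lambda(W_j)^{\oplus n_{jk}},
$$
the fibre of the bundle $\xi_k$ from Section 3.

Let $\varphi_k$ be the orthogonal projection of $\xi_k(W)$ to $A_k^-\cong\mathbb R^{r_k}$. Its kernel is $\xi_k(W)\cap A_k^+$. By Proposition 1, there is a point of $M$ at which
$$
\sum_k\dim\bigl(\xi_k(W)\cap A_k^+\bigr)\ge d.
$$
On $\xi_k(W)\cap A_k^+$, both involutions act as $1$. On the orthogonal complement of $\xi_k(W)+A_k^+$ in $R_k$, both act as $-1$. These two subspaces have equal dimensions, because $\dim\xi_k(W)+\dim A_k^+=\dim R_k$.

Hence $J_WJ$ fixes a subspace of $R$ of real dimension at least $2d$. It also fixes the complexification of this subspace. ∎

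Take $W$ as in Lemma 6. The matrix $J_WJ$ is a product of two involutions, so $J$ conjugates it to its inverse. By (1),
$$
\ell(J_WJ)\le\frac{4e-2d}{2}=2e-d.\tag{8}
$$
Since $SJ=(SJ_W)(J_WJ)$, Lemma 2 together with (7) and (8) gives
$$
\ell(SJ)\le3e-d.
$$
The matrix $W$ may depend on $\varepsilon$, but this bound does not. Comparing it with (6), we obtain $\ell(g)+\ell(g^{-1})\le0$. This contradicts (2) and completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Introduce involutions
$$
a_1,\dots,a_n,\qquad b_1,\dots,b_n,\qquad y_1,\dots,y_p,\qquad z_1,\dots,z_q,
$$
and substitute $x_i=a_ib_i$ into all the words. Consider the $k+p+q$ equations
$$
w_i=1\ \ (i\le k),\qquad u_jy_j=1\ \ (j\le p),\qquad v_lz_l=1\ \ (l\le q).\tag{9}
$$
Each occurrence of $x_i^{\pm1}$ contributes one letter $a_i$ and one letter $b_i$. Let $P_w$, $P_u$ and $P_v$ be the matrices of exponent sums of the three families of words, reduced modulo 2. Then the parity matrix of (9), with columns ordered as $a,b,y,z$, is
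$$
\begin{pmatrix}P_w&P_w&0&0\\P_u&P_u&1_p&0\\P_v&P_v&0&1_q\end{pmatrix}.
$$

The rows of $P_w$ and $P_u$ together are independent. So some $k+p$ of the $a$-columns have a nonzero minor in these rows. Together with all the $z$-columns, they form a nonsingular submatrix of order $k+p+q$. In the same way, some $k+q$ of the $b$-columns and all the $y$-columns form a second one. The two submatrices have no common column.

By Theorem 1, system (9) has a solution by involutions in a group containing $G$. In this group, the elements $x_i=a_ib_i$ satisfy $w_i=1$, $u_j^2=y_j^2=1$ and $v_l^2=z_l^2=1$. Theorem 2 follows. ∎

**Remark.** The hypotheses of Corollary 1 are sharp in the following respects.

1. Both exponent sums must be odd: the relations $t^2=(t^2g)^2=1$ imply $g^2=1$.

2. Both relators must be squares: the relations $t=(tg)^2=1$ imply $g^2=1$.

3. A third square cannot be added. Let
$$
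G=\langle g,h\mid g^7=h^3=1,\ g^h=g^2\rangle
$$
be the nonabelian group of order 21. If $t^2=(tg)^2=(th)^2=1$, then $t$ inverts both $g$ and $h$. Conjugating the relation $g^h=g^2$ by $t$ gives $g^{h^{-1}}=g^2$. But $g^{h^{-1}}=g^{h^2}=g^4$, so $g=1$.

We do not know whether $G$ always embeds in $\langle G,t\mid u^2=v^3=1\rangle$ when $u$ and $v$ have exponent sum one.

## REFERENCES

[B84] Brodskii S. D. Equations over groups and one-relator groups // Sib. Mat. Zh. 1984. V.25. No.2. P.84–103.

[Bo53] Borel A. La cohomologie mod 2 de certains espaces homogènes // Comment. Math. Helv. 1953. V.27. P.165–197.

[CL25] Chen L., Lodha Y. The Wiegold problem and free products of left-orderable groups. Preprint, 2025.

[DuH93] Duncan A. J., Howie J. One relator products with high-powered relators, in: Geometric group theory, P.48–74. Cambridge Univ. Press, 1993.

[FHR88] Fine B., Howie J., Rosenberger G. One-relator quotients and free products of cyclics // Proc. Amer. Math. Soc. 1988. V.102. P.249–254.

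[Fu98] Fulton W. Intersection theory. 2nd ed. Springer-Verlag, 1998.

[GMW26] González A., Mittal T., Wood A. One-relator products of left-orderable groups. arXiv:2611.33084.

[GR62] Gerstenhaber M., Rothaus O. S. The solution of sets of equations in groups // Proc. Nat. Acad. Sci. USA. 1962. V.48. P.1531–1533.

[How81] Howie J. On pairs of 2-complexes and systems of equations over groups // J. Reine Angew. Math. 1981. V.324. P.165–174.

[How83] Howie J. The solution of length three equations over groups // Proc. Edinburgh Math. Soc. 1983. V.26. P.89–96.

[How89] Howie J. The quotient of a free product of groups by a single high-powered relator. I // Proc. London Math. Soc. 1989. V.59. P.507–540.

[How90] Howie J. The quotient of a free product of groups by a single high-powered relator. II // Proc. London Math. Soc. 1990. V.61. P.33–62.

[How02] Howie J. A proof of the Scott–Wiegold conjecture on free products of cyclic groups // J. Pure Appl. Algebra. 2002. V.173. P.167–176.

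[Kl93] Klyachko Ant. A. A funny property of a sphere and equations over groups // Comm. Algebra. 1993. V.21. P.2555–2575.

[Kl09] Klyachko Ant. A. The structure of one-relator relative presentations and their centres // J. Group Theory. 2009. V.12. P.923–947. See also arXiv:math/0701308.

[KT17] Klyachko A., Thom A. New topological methods to solve equations over groups // Algebr. Geom. Topol. 2017. V.17. P.331–353.

[MT91] Mimura M., Toda H. Topology of Lie groups, I and II. Transl. Math. Monographs, 91. Amer. Math. Soc., 1991.

[NT22] Nitsche M., Thom A. Universal solvability of group equations // J. Group Theory. 2022. V.25. P.1–10.

[OAI26a] OpenAI. The Kervaire theorem for groups. Preprint, September 24, 2026. github.com/openai/math.

[OAI26b] OpenAI. Nonsingular systems of equations over arbitrary groups. Preprint, October 5, 2026. github.com/openai/math.

[Po71] Porteous I. R. Simple singularities of maps, in: Proceedings of Liverpool Singularities Symposium I, P.286–307. Lecture Notes in Math., 192. Springer-Verlag, 1971.
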